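# A short proof of the central limit theorem for the adaptive statistical Romberg method for Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Alaya, Hajji and Kebaier proved a central limit theorem for a two-level Monte Carlo estimator of $\mathbb E F(L_T)$ with adaptive Esscher importance sampling, where $L$ is a pure-jump Lévy process. We give a direct proof from one Hölder estimate, a second-moment computation and a one-step recursion for characteristic functions. It uses neither the Gaussian approximation of small jumps nor the martingale central limit theorem. It also shows that the Gaussian approximation hypothesis and the independence of the two levels can be dropped.

## 1. Known results and what is new

The statistical Romberg method is due to Kebaier [2]. Adaptive importance sampling was studied by Arouna [3] and, for Lévy processes, by Kawai [4]. The main theorem of Ben Alaya, Hajji and Kebaier [1, Theorem 5.4] is a central limit theorem (CLT) for the combination of the two methods, when small jumps are truncated. All references to [1] are to its arXiv version.

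The proof in [1] is the only one I know. Lapeyre and Lelong [5] treat single-level adaptive estimators of a fixed expectation. The papers [6, 7, 8] treat Brownian diffusions, and the multilevel CLTs in [9, 10, 11] do not involve adaptive importance sampling.

The proof in [1] uses:

1. the Gaussian approximation theorem for small jumps [12, 13], to find the limit law of the difference between the levels;
2. a moment lemma based on submultiplicative functions (Lemma 4.1 there);
3. equicontinuity of the variances in the tilting parameter, at each level;
4. a doubly indexed Toeplitz lemma from [6];
5. a separate Lyapunov estimate at each level;
6. the CLT for martingale arrays.

**The proof in Section 3 uses none of these.** It rests on three observations.

- Only two moments of the level difference matter. They follow from the covariance of the small jumps, so no limit law is needed.
- Under the original measure, a single uniform integrability bound controls both the variance and the remainder in the characteristic function of one draw.
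- The coarse level has far more draws than the fine level. After discarding a negligible part of it, both levels fit into one recursion.

The resulting theorem is also stronger. It needs no Gaussian approximation condition, no nondegeneracy of the limiting covariance, and no independence between the levels.

The basic tools are classical. Hölder's inequality is used for Esscher weights in [1], and the term-by-term comparison in Step 4 goes back to Lindeberg and Lévy.

The printed statement in [1] needs two corrections, concerning a sign and the meaning of a double limit. They are explained after Theorem 1. Section 4 shows that the second correction is unavoidable and that the algorithm of [1] satisfies the corrected hypothesis.

## 2. The theorem

### Setting

Let $L$ be a Lévy process in $\mathbb R^d$ with triplet $(\gamma,0,\nu)$, and fix $T>0$. For $0<\varepsilon\le1$, let $L^\varepsilon$ be $L$ with its compensated jumps of size less than $\varepsilon$ removed. Write
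$$X=X_0=L_T,\qquad X_\varepsilon=L^\varepsilon_T,\qquad \Sigma_\varepsilon=\int_{|x|<\varepsilon}xx^{\top}\nu(dx),\qquad \sigma^2(\varepsilon)=\operatorname{tr}\Sigma_\varepsilon .$$
We assume $\sigma(\varepsilon)>0$ for $\varepsilon>0$. Put $\kappa(\theta)=\log\mathbb E e^{\theta\cdot L_1}$ and $\kappa_\varepsilon(\theta)=\log\mathbb E e^{\theta\cdot L^\varepsilon_1}$.

We use only the following facts from the Lévy–Itô decomposition and the Lévy–Khintchine formula [14, Theorems 19.2 and 25.17]. First, $X_\varepsilon\to X$ almost surely. Second, for $0\le\varepsilon<\delta\le1$, the variables $X_\delta$, $D=X_\varepsilon-X_\delta$ and $X-X_\varepsilon$ are independent, and
$$\log\mathbb E e^{\theta\cdot D}=T\int_{\varepsilon\le|x|<\delta}(e^{\theta\cdot x}-1-\theta\cdot x)\,\nu(dx)\qquad(\theta\in\mathbb R^d).$$
Reading off the cumulants gives
$$\mathbb ED=0,\qquad \mathbb E DD^\top=T(\Sigma_\delta-\Sigma_\varepsilon),\qquad \mathbb E|D|^4\le T\delta^2\sigma^2(\delta)+3T^2\sigma^4(\delta).\tag{1}$$
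Since $0\le e^y-1-y\le y^2e^{|y|}$, the same formula gives
$$\kappa_\varepsilon(\theta)\le\kappa(\theta)\le\kappa_\varepsilon(\theta)+|\theta|^2e^{|\theta|}\sigma^2(\varepsilon).\tag{2}$$

When $\kappa(\theta)<\infty$, define the weights and the Esscher measure by
$$w_\theta(x)=e^{-\theta\cdot x+T\kappa(\theta)},\qquad w_{\varepsilon,\theta}(x)=e^{-\theta\cdot x+T\kappa_\varepsilon(\theta)},\qquad d\mathbb P_\theta=\frac{d\mathbb P}{w_\theta(X)} .$$

### The estimator

Fix $\beta\in(0,1)$ and positive numbers $\upsilon_\varepsilon\to0$. From now on,
$$\delta=\varepsilon^\beta,\qquad s=\sigma(\delta),\qquad N_1\sim\upsilon_\varepsilon^{-2},\qquad N_2\sim s^2\upsilon_\varepsilon^{-2},$$
where $N_1,N_2$ are integers.

For each $\varepsilon$ we are given a filtration $(\mathcal F_k)_{k\ge0}$, adapted parameters $\theta_{1,k},\theta_{2,k}$, and adapted draws $U_k$ and $(U_k',U_k'')$. Their dependence on $\varepsilon$ is suppressed. Conditionally on $\mathcal F_{k-1}$:

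- $U_k$ has the law of $X_\delta$ under $\mathbb P_\theta$, with $\theta=\theta_{1,k-1}$;
- $(U'_k,U''_k)$ has the law of $(X_\varepsilon,X_\delta)$ under $\mathbb P_\theta$, with $\theta=\theta_{2,k-1}$.

Nothing is assumed about the dependence between $U_k$ and $(U_k',U_k'')$. The estimator of [1] is
$$Q_\varepsilon=\frac1{N_1}\sum_{k=1}^{N_1}F(U_k)\,w_{\delta,\theta_{1,k-1}}(U_k)+\frac1{N_2}\sum_{k=1}^{N_2}\bigl(F(U'_k)-F(U''_k)\bigr)\,w_{\varepsilon,\theta_{2,k-1}}(U'_k).$$

**Theorem 1.** *Let $F:\mathbb R^d\to\mathbb R$ be $C^1$, let $a>1$ and let $q>a/(a-1)$. Assume the following, for $j=1,2$ and with limits taken as $\varepsilon\to0$.*

- **(A1)** *$F(X_\varepsilon)$ and $(F(X_\varepsilon)-F(X))/\sigma(\varepsilon)$ are bounded in $L^{2a}$.*
- **(A2)** *$(\mathbb EF(X)-\mathbb EF(X_\varepsilon))/\upsilon_\varepsilon\to C_F$.*
- **(A3)** *$\Sigma_\varepsilon/\sigma^2(\varepsilon)\to\Sigma$, $\ \sigma(\varepsilon)/s\to0$ and $\upsilon_\varepsilon/s\to0$.*
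- **(A4)** *The $\theta_{j,k}$ lie in a fixed compact set $K_j$. The function $\kappa$ is finite and continuous on $K_j$, and bounded above on $-qK_j$.*
- **(A5)** *For some deterministic $\theta_j^*\in K_j$, we have $N_j^{-1}\sum_{k=0}^{N_j-1}\mathbb E|\theta_{j,k}-\theta_j^*|\to0$.*

*Then*
$$\upsilon_\varepsilon^{-1}\bigl(Q_\varepsilon-\mathbb EF(X)\bigr)\ \Longrightarrow\ \mathcal N(-C_F,\,V_1+V_2),$$
*where*
$$V_1=\mathbb E\bigl[F(X)^2w_{\theta_1^*}(X)\bigr]-(\mathbb EF(X))^2,\qquad V_2=T\,\mathbb E\bigl[\nabla F(X)\cdot\Sigma\nabla F(X)\;w_{\theta^*_2}(X)\bigr].$$

### Why this is the full theorem of [1]

Conditions (A1)–(A3) are assumed in [1, Theorem 5.4]. That theorem also assumes that $\Sigma$ is positive definite and that
$$\int_{|x|<\varepsilon,\ x\cdot\Sigma_\varepsilon^{-1}x>\lambda}x\cdot\Sigma_\varepsilon^{-1}x\ \nu(dx)\to0\qquad\text{for every }\lambda>0.\tag{G}$$
We need neither assumption.

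*The parameter sets.* In [1], $K_j$ lies in the interior of
$$\Theta_q=\Bigl\{\theta:\int_{|x|>1}|x|^{2q}e^{-q\theta\cdot x}\nu(dx)<\infty\Bigr\}.$$
This set is treated there as a subset of $\{\kappa<\infty\}$ (see the remark after its definition), outside which the estimator is undefined. Thus $K_j$ and $-qK_j$ lie in the interior of $\{\kappa<\infty\}$, where the convex function $\kappa$ is continuous. This gives (A4).

*The sign.* The limiting mean is printed as $C_F$ in [1]. With the convention (A2), which is also that of [1], it is $-C_F$.

*The double limit.* The proof in [1] uses that $\theta_{j,k}\to\theta_j^*$ almost surely as $k\to\infty$ and $\varepsilon\to0$ **jointly**. Its Toeplitz lemma requires a joint limit, and its Corollary 5.1 asserts one for the algorithm. Joint convergence, even in probability, implies (A5), because $K_j$ is bounded and $N_j\to\infty$. However, the displayed hypothesis $(\mathcal H_\theta)$ of [1] lists only the two iterated limits. With those alone the conclusion is false, as Section 4.1 shows.

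## 3. Proof of Theorem 1

For $\theta\in K_j$, define two random variables at level $j$ on the original probability space:
$$Y_1=F(X_\delta),\quad W_1=w_{\delta,\theta}(X_\delta);\qquad\quad Y_2=\frac{F(X_\varepsilon)-F(X_\delta)}{s},\quad W_2=w_{\varepsilon,\theta}(X_\varepsilon).$$
We omit the index $j$ when it is clear. The removed jumps are independent of $(Y,W)$, so they integrate out of the Esscher density:
$$\mathbb E_\theta\, h(YW)=\mathbb E\bigl[h(YW)/W\bigr].\tag{3}$$
In particular $\mathbb E[1/W]=1$. Under $\mathbb P_\theta$, the variable $YW$ has mean $\mathbb EY$, which does not depend on $\theta$, and second moment $\mathbb E[Y^2W]$.

Constants $C$ below do not depend on $\varepsilon$ or $\theta$.

### Step 1. One integrability estimate

By (A1) and $\sigma(\varepsilon)\le s$, the variable $Y$ is bounded in $L^{2a}$. By (2) and (A4),
$$\mathbb EW^q\le e^{qT\kappa(\theta)+T\kappa(-q\theta)}\le C.$$
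Put $c=1-1/a-1/q>0$. Hölder's inequality gives, for every event $A$,
$$\mathbb E\bigl[\,|Y|+Y^2W\,;A\bigr]\le C\,\mathbb P(A)^c.\tag{4}$$

### Step 2. The variance

We show that
$$\mathbb E[Y^2W]-(\mathbb EY)^2\to V_j\qquad\text{as }(\varepsilon,\theta)\to(0,\theta_j^*),\ \theta\in K_j.\tag{5}$$
In this limit $\kappa_\varepsilon(\theta)$ and $\kappa_\delta(\theta)$ tend to $\kappa(\theta_j^*)$, by (2) and (A4).

*Level 1.* Almost surely $Y\to F(X)$ and $W\to w_{\theta_1^*}(X)$. By (4), $Y$ and $Y^2W$ are uniformly integrable, and (5) follows.

*Level 2.* Put
$$D=X_\varepsilon-X_\delta,\qquad \eta=\sqrt{\delta+s}\to0,\qquad Z=s^{-1}D\,\mathbf 1_{\{|D|\le\eta\}}.$$
By (1),
$$\mathbb P(|D|>\eta)\le\frac{Ts^2}{\eta^2}\to0,\qquad \mathbb E\Bigl|\frac Ds-Z\Bigr|^2\le\frac{\mathbb E|D|^4}{s^2\eta^2}\le\frac{T\delta^2+3T^2s^2}{\delta+s}\to0.$$
Hence (1) and (A3) give $\mathbb EZ\to0$ and $M:=\mathbb EZZ^\top\to T\Sigma$.

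Fix $R$ with $\mathbb P(|X|=R)=0$. Let $B=\{|X_\delta|\le R\}$ and $A=B\cap\{|D|\le\eta\}$. Since $\nabla F$ is uniformly continuous on bounded sets, on $A$ we have
$$Y=\nabla F(X_\delta)\cdot Z+o(1)|Z|,\qquad W=w_{\theta_2^*}(X_\delta)+o(1),$$
with both $o(1)$ terms uniform on $A$. The variable $Z$ is bounded in $L^2$, is independent of $X_\delta$, and vanishes on $B\setminus A$. Therefore
$$\mathbb E[Y;A]=\mathbb E[\nabla F(X_\delta);B]\cdot\mathbb EZ+o(1)\to0,$$
and, by bounded convergence,
$$\begin{aligned}\mathbb E[Y^2W;A]&=\mathbb E\bigl[\nabla F(X_\delta)\cdot M\nabla F(X_\delta)\;w_{\theta_2^*}(X_\delta);B\bigr]+o(1)\\&\to T\,\mathbb E\bigl[\nabla F(X)\cdot\Sigma\nabla F(X)\;w_{\theta_2^*}(X);\,|X|\le R\bigr].\end{aligned}$$
By (4), the complement of $A$ contributes at most $C\,\mathbb P(\Omega\setminus A)^c$ to either moment, and this tends to $C\,\mathbb P(|X|>R)^c$. Letting $R\to\infty$ gives $\mathbb EY\to0$ and $\mathbb E[Y^2W]\to V_2$.

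This proves (5). As a limit of bounded variances, each $V_j$ lies in $[0,\infty)$.

### Step 3. One draw

For $0<|u|\le1$, define $r_j$ by
$$\mathbb E_\theta\, e^{iu(YW-\mathbb EY)}=1-\tfrac12u^2V_j+u^2\,r_j(\varepsilon,\theta,u).\tag{6}$$
We claim that *$r_j$ is bounded and tends to $0$ as $(\varepsilon,\theta,u)\to(0,\theta_j^*,0)$.*

Write $e^{ix}=1+ix-\frac12x^2\rho(x)$, where $\rho$ is continuous, $|\rho|\le1$ and $\rho(0)=1$. By (3),
$$\mathbb E_\theta\, e^{iuYW}=1+iu\,\mathbb EY-\tfrac12u^2\,\mathbb E\bigl[Y^2W\rho(uYW)\bigr].$$
Multiply by $e^{-iu\mathbb EY}=1-iu\,\mathbb EY-\frac12u^2(\mathbb EY)^2+O(|u|^3)$. This gives
$$2r_j=V_j+(\mathbb EY)^2-\mathbb E\bigl[Y^2W\rho(uYW)\bigr]+O(|u|).$$
By (4), the error term is uniform and $r_j$ is bounded.

Since $Y$ and $W$ are bounded in $L^1$, we have $\rho(uYW)\to1$ in probability as $u\to0$. By (4), replacing $\rho(uYW)$ by $1$ changes the expectation by $o(1)$. The claim now follows from (5).

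### Step 4. Adding the draws

Let $\xi_{1,k}$ and $s\,\xi_{2,k}$ be the $k$-th terms of the two sums in $Q_\varepsilon$. Given $\mathcal F_{k-1}$, the variable $\xi_{j,k}$ has the law of $Y_jW_j$ under $\mathbb P_\theta$, with $\theta=\theta_{j,k-1}$. Since $\mathbb EY_1+s\,\mathbb EY_2=\mathbb EF(X_\varepsilon)$,
$$\frac{Q_\varepsilon-\mathbb EF(X_\varepsilon)}{\upsilon_\varepsilon}=\sum_{j=1}^2b_j\sum_{k=1}^{N_j}(\xi_{j,k}-\mathbb EY_j),\qquad b_1=\frac1{\upsilon_\varepsilon N_1},\quad b_2=\frac s{\upsilon_\varepsilon N_2}.\tag{7}$$
Here $N_j\to\infty$, $N_jb_j^2\to1$ and $N_2/N_1\to0$.

Discard the first $N_2$ terms of level 1. They are orthogonal with bounded variance, so their contribution to (7) has second moment at most $CN_2b_1^2\to0$. What remains is $\zeta_1+\dots+\zeta_{N_1}$, where
$$\zeta_k=b_j(\xi_{j,k}-\mathbb EY_j),\qquad\text{with } j=2\text{ for }k\le N_2\ \text{ and }\ j=1\text{ for }k>N_2 .$$

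Fix $t\ne0$. Put $u_j=tb_j$ and $f_k=\mathbb Ee^{it(\zeta_1+\dots+\zeta_k)}$, so that $f_0=1$. Conditioning on $\mathcal F_{k-1}$ and using (6) gives, for small $\varepsilon$,
$$\bigl|f_k-(1-\tfrac12u_j^2V_j)f_{k-1}\bigr|\le u_j^2\,\mathbb E|r_j(\varepsilon,\theta_{j,k-1},u_j)|.$$
The factors $1-\frac12u_j^2V_j$ lie in $[0,1]$ for small $\varepsilon$. Iterating therefore gives
$$\Bigl|f_{N_1}-(1-\tfrac12u_1^2V_1)^{N_1-N_2}(1-\tfrac12u_2^2V_2)^{N_2}\Bigr|\le\sum_{j=1}^2u_j^2\sum_{k=0}^{N_j-1}\mathbb E|r_j(\varepsilon,\theta_{j,k},u_j)|.\tag{8}$$

By Step 3, for every $\tau>0$ there is $C_\tau$ such that, for all small $\varepsilon$ and all $\theta\in K_j$,
$$|r_j(\varepsilon,\theta,u_j)|\le\tau+C_\tau|\theta-\theta_j^*|.$$
Since $N_ju_j^2\to t^2$, (A5) shows that the right side of (8) has upper limit at most $2t^2\tau$. So it tends to $0$, and
$$f_{N_1}\to e^{-t^2(V_1+V_2)/2}.$$
By Lévy's continuity theorem, (7) converges in law to $\mathcal N(0,V_1+V_2)$. Adding $(\mathbb EF(X_\varepsilon)-\mathbb EF(X))/\upsilon_\varepsilon\to-C_F$ completes the proof. $\blacksquare$

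**The other CLTs of [1].** Taking $K_1=K_2=\{0\}$ gives the statistical Romberg CLT [1, Theorem 3.2], with no exponential moments required. Running the proof at level 1 alone, with $\delta=\varepsilon$ and $N_2=0$, gives the single-level CLTs [1, Theorems 3.1 and 5.3]. That case uses only the continuity of $F$, the first bound in (A1), and (A2), (A4), (A5).

## 4. Complements on the hypotheses

Nothing in this section is used in the proof above.

### 4.1. Iterated limits do not suffice

Take $d=T=1$, $\gamma=0$, $F(x)=x$ and $\nu(dx)=\frac12x^{-2}\mathbf 1_{\{0<|x|<1\}}dx$. Then $\sigma^2(\varepsilon)=\varepsilon$, $\Sigma=1$ and $\Theta_q=\mathbb R$. Condition (G) holds, since its integral vanishes for $\varepsilon<\lambda$. By (1), conditions (A1)–(A3) hold with $a=2$, $\upsilon_\varepsilon=\sqrt\varepsilon$ and $C_F=0$.

Choose the deterministic parameters
$$\theta_{1,k}=0,\qquad \theta_{2,k}=\mathbf 1_{\{\sqrt{N_2}\le k\le N_2\}}.$$
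Both iterated limits of each family equal $0$, so the literal statement in [1] predicts the limiting variance $2$. But (A5) holds with $\theta_1^*=0$ and $\theta_2^*=1$. By Theorem 1, the limiting variance is $1+e^{\kappa(1)+\kappa(-1)}>2$.

### 4.2. The algorithm of [1] satisfies (A5)

The parameters in [1] come from the projected Robbins–Monro recursion below, with $G=F^2$ at level 1 and $G=\nabla F\cdot\Sigma\nabla F$ at level 2. The results cited for [1, Corollary 5.1] give only the iterated limits. We prove joint convergence in $L^2$ under the assumptions used there. The argument is the standard convexity estimate for stochastic gradient descent; compare [15].

**Proposition 2.** *Let $G\ge0$ be continuous, with $G(X_\varepsilon)$ bounded in $L^{2a}$, and put $p=2a/(a-1)$. Let $K$ be compact and convex, with $K$ and $-pK$ in the interior of $\{\kappa<\infty\}$. Suppose that $J(\theta)=\mathbb E[G(X)w_\theta(X)]$ has a unique minimiser $\theta^*$ on $K$. Starting in $K$, define*
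$$\theta^\varepsilon_{k}=\Pi_K\bigl[\theta^\varepsilon_{k-1}-g_{k}H(\theta^\varepsilon_{k-1},X_{\varepsilon,k})\bigr],\qquad H(\theta,x)=G(x)\nabla_\theta w_\theta(x).$$
*Here $\Pi_K$ is the Euclidean projection, the $X_{\varepsilon,k}$ are independent copies of $X_\varepsilon$, and the gains satisfy $0<g_k\to0$ and $\sum g_k=\infty$. Then $\mathbb E|\theta_k^\varepsilon-\theta^*|^2\to0$ as $(k,\varepsilon)\to(\infty,0)$. In particular, (A5) holds for these parameters.*

*Proof.* For $\lambda>0$ we have $(1+|x|)^p\le C_\lambda\sum_{l=1}^d\cosh(\lambda x_l)$. Also $\kappa_\varepsilon\le\kappa$, and $\kappa$ is bounded near $-pK$. Taking $\lambda$ small shows that $(1+|X_\varepsilon|)w_\theta(X_\varepsilon)$ is bounded in $L^p$, uniformly in $\theta\in K$.

By Hölder's inequality, $H(\theta,X_\varepsilon)$ and $G(X_\varepsilon)w_\theta(X_\varepsilon)$ are then bounded in $L^2$. This includes $\varepsilon=0$, by Fatou's lemma. By uniform integrability, $J_\varepsilon(\theta)=\mathbb E[G(X_\varepsilon)w_\theta(X_\varepsilon)]$ is jointly continuous at each point of $\{0\}\times K$. So $J$ is continuous and $J_\varepsilon\to J$ uniformly on $K$.

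Fix $\tau>0$. By compactness and uniqueness of the minimiser, there is $\mu>0$ such that $J(\theta)-J(\theta^*)\ge\mu(|\theta-\theta^*|^2-\tau/2)$ on $K$. Since $\theta\mapsto w_\theta(x)$ is convex, for all small $\varepsilon$ and all $\theta\in K$ we get
$$(\theta-\theta^*)\cdot\mathbb EH(\theta,X_\varepsilon)\ge J_\varepsilon(\theta)-J_\varepsilon(\theta^*)\ge\mu\bigl(|\theta-\theta^*|^2-\tau\bigr).$$
The projection is 1-Lipschitz, so $m_k=\mathbb E|\theta^\varepsilon_k-\theta^*|^2$ satisfies
$$m_k\le m_{k-1}-2\mu g_k(m_{k-1}-\tau)+Cg_k^2.$$
Choose $k_0$, independent of $\varepsilon$, such that $Cg_k\le2\mu\tau$ and $2\mu g_k\le1$ for $k>k_0$. For such $k$ we have $m_k-2\tau\le(1-2\mu g_k)(m_{k-1}-2\tau)$, and hence
$$m_k\le2\tau+(\operatorname{diam}K)^2\prod_{l=k_0+1}^k(1-2\mu g_l).$$
The product tends to $0$ and does not depend on $\varepsilon$. Since $\tau$ is arbitrary, the claim follows. $\blacksquare$

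### 4.3. A case not covered by [1]

Consider the variance gamma process with $\nu(dx)=|x|^{-1}e^{-|x|}dx$. Here $\sigma(\varepsilon)\sim\varepsilon$. For $0<\lambda<1$ the integral in (G) tends to $1-\lambda$, so (G) fails.

Theorem 1 nevertheless applies to every Lipschitz $C^1$ function $F$. Condition (A1) holds with $a=2$, by (1) and $X\in L^4$. Conditions (A2) and (A3) hold with $C_F=0$ and $\upsilon_\varepsilon=\varepsilon^b$, for any $b\in(\beta,1)$. Condition (A4) holds for $q>2$ and any compact $K_j\subset(-1/q,1/q)$.

## References

1. M. Ben Alaya, K. Hajji, A. Kebaier, *Importance sampling and statistical Romberg method for Lévy processes*, arXiv:1408.0898; Stochastic Process. Appl. 126 (2016), no. 7.
2. A. Kebaier, *Statistical Romberg extrapolation: a new variance reduction method and applications to option pricing*, Ann. Appl. Probab. 15 (2005), 2681–2705.
3. B. Arouna, *Adaptative Monte Carlo method, a variance reduction technique*, Monte Carlo Methods Appl. 10 (2004), 1–24.
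4. R. Kawai, *Optimal importance sampling parameter search for Lévy processes via stochastic approximation*, SIAM J. Numer. Anal. 47 (2008), 293–307.
5. B. Lapeyre, J. Lelong, *A framework for adaptive Monte Carlo procedures*, Monte Carlo Methods Appl. 17 (2011), 77–98.
6. M. Ben Alaya, K. Hajji, A. Kebaier, *Importance sampling and statistical Romberg method*, Bernoulli 21 (2015), 1947–1983.
7. M. Ben Alaya, K. Hajji, A. Kebaier, *Adaptive importance sampling for multilevel Monte Carlo Euler method*, arXiv:1603.02959.
8. A. Kebaier, J. Lelong, *Coupling importance sampling and multilevel Monte Carlo using sample average approximation*, arXiv:1510.03590.
9. S. Dereich, S. Li, *Multilevel Monte Carlo for Lévy-driven SDEs: central limit theorems for adaptive Euler schemes*, Ann. Appl. Probab. 26 (2016), 136–185.
10. D. Giorgi, V. Lemaire, G. Pagès, *Limit theorems for weighted and regular multilevel estimators*, arXiv:1611.05275.
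11. H. Hoel, S. Krumscheid, *Central limit theorems for multilevel Monte Carlo methods*, J. Complexity 54 (2019), 101407.
12. S. Asmussen, J. Rosiński, *Approximations of small jumps of Lévy processes with a view towards simulation*, J. Appl. Probab. 38 (2001), 482–493.
13. S. Cohen, J. Rosiński, *Gaussian approximation of multivariate Lévy processes with applications to simulation of tempered stable processes*, Bernoulli 13 (2007), 195–210.
14. K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
15. E. K. Ryu, S. P. Boyd, *Adaptive importance sampling via stochastic convex programming*, arXiv:1412.4845.
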